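\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title[Homeomorphism groups of stratified spaces]{Local contractibility of groups of homeomorphisms and measure-preserving homeomorphisms of stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\def \phi {\varphi}
\def \e {\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reg}{\mbox{\rm -reg}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
Suppose $X$ is a compact manifold stratified space in the sense of F.~Quinn and B.~Hughes, whose non-minimal strata have dimension at least $5$. The strata of such a space fit together under homotopical conditions only, and no local cone structure is assumed. We prove that three groups are locally contractible: the group of stratum preserving homeomorphisms of $X$, the group of all homeomorphisms of $X$, and the group of homeomorphisms which preserve a good measure carried by the manifold points. The proof rests on a deformation theorem for embeddings under two local axioms, which also covers manifolds and locally conelike spaces. As an application, the kernel of the end charge homomorphism of a manifold of dimension at least $5$ with tame ends is locally contractible.
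\end{abstract}

\maketitle

\section{Introduction}

This article concerns the local topology of groups of homeomorphisms of noncompact manifolds and of their compactifications. For a space $X$ let $\HH(X)$ denote the group of homeomorphisms of $X$ with the compact-open topology. A Radon measure $\omega$ on $X$ is {\em good} if it has no atoms and is positive on nonempty open sets. Let $\HH(X;\omega)$ denote the subgroup of $\omega$-preserving homeomorphisms.

For a compact manifold $M$ the group $\HH(M)$ is locally contractible by the theorem of A.\,V.~\v Cernavski\u\i\ \cite{Ce} and R.\,D.~Edwards and R.\,C.~Kirby \cite{EK}. A.~Fathi \cite{Fa} proved the same for $\HH(M;\omega)$. For a noncompact manifold $M$, R.~Berlanga \cite{Be} retracted the group of $\omega$-end-regular homeomorphisms onto $\HH(M;\omega)$, and T.~Yagasaki \cite{Ya} retracted the end-fixing subgroup of $\HH(M;\omega)$ onto the kernel of the end charge homomorphism $c^\omega$. These theorems account for the mass at infinity. They leave aside the topology at infinity, which can destroy local contractibility, as a surface of infinite genus shows. One is thus led to ask which compactifications of a manifold have locally contractible groups.

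L.\,C.~Siebenmann \cite{Si} treated the locally conelike spaces, which are modeled on products of $\R^m$ with cones, and a variant which still splits off the factor $\R^m$ locally. The setting for purely topological questions is the class of {\em manifold stratified spaces} of F.~Quinn \cite{Qu} and B.~Hughes \cite{Hu2}. These are defined by homotopical conditions, with no local product structure. They include end compactifications of manifolds with tame ends and mapping cylinders of manifold approximate fibrations. We extend the theorems of \v Cernavski\u\i, Edwards--Kirby and Fathi to this class.

\begin{theorem}\label{t-main}
Suppose $X$ is a compact manifold stratified space whose non-minimal strata have dimension $\geq 5$, or a compact locally conelike space.
\begin{itemize}
\item[(1)] The group $\HH(X)$ and its subgroup $\HH^s(X)$ of stratum preserving homeomorphisms are locally contractible.
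\item[(2)] If $\omega$ is a good measure on $X$ which vanishes on the set of points without Euclidean neighborhoods, then $\HH(X;\omega)$ is locally contractible.
\end{itemize}
\end{theorem}

For locally conelike spaces the assertion on $\HH^s(X)$ is Siebenmann's theorem. The survey of Hughes and S.~Weinberger \cite[\S 1.4]{HW} states, in connection with the program announced in \cite{Hu1}, that Siebenmann's theorem carries over to manifold stratified spaces. We know of no published proof of that statement; the isotopy extension theorems of \cite{HTWW, Hu2} concern families parametrized by a simplex. Assertion (2) is, to our knowledge, new even for polyhedra.

Theorem \ref{t-main} comes from a local result. In Definition \ref{d-flex} we call a stratified space {\em flexible} if compactly supported moves of a stratum extend to the ambient space, and thin neighborhoods can be compressed toward a stratum. Locally conelike spaces are easily seen to be flexible.

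\begin{theorem}\label{t-flex}
A compact manifold stratified space whose non-minimal strata have dimension $\geq 5$ is flexible.
\end{theorem}

\begin{theorem}\label{t-def}
Suppose $X$ is a flexible stratified space, $U$ is an open neighborhood of a compact set $C$, and $A'$ is a neighborhood of a closed set $A$. Let $\mathcal E$ be the space of stratum preserving open embeddings $h : U \to X$ with $h = id$ on $A' \cap U$. Then there exist a neighborhood $\mathcal U$ of the inclusion $i$ in $\mathcal E$, a compact set $K \subset U - A$ and a homotopy $g_t : \mathcal U \to \HH^s(X)$ such that
\[ (1)\ g_0(h) = id, \quad (2)\ g_1(h)|_C = h|_C, \quad (3)\ \Supp g_t(h) \subset K, \quad (4)\ g_t(i) = id. \]
\end{theorem}

Theorem \ref{t-def} has no restriction on dimensions. We do not know whether the restriction in Theorem \ref{t-flex} can be removed.

We say that a noncompact manifold $M$ without boundary {\em has tame ends} if it has finitely many ends and its end compactification is a manifold stratified space. Such an $M$ need not be the interior of a compact manifold.

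\begin{corollary}\label{c-ends}
Suppose $M$ is a connected $n$-manifold with tame ends, $n \geq 5$, and $\omega$ is a good Radon measure on $M$, finite or infinite. Then $\HH(M;\omega)$ and ${\rm Ker}\,c^\omega$ are locally contractible.
\end{corollary}

The remaining sections are arranged in the following way. Section 2 introduces flexible spaces. Section 3 deduces Theorem \ref{t-flex} from Hughes' approximate tubular neighborhood theorem by engulfing. Sections 4 and 5 contain the proof of Theorem \ref{t-def}, first for a handle and then in general. We follow the pattern of the torus furling argument of \cite{Si}, and the main task is to carry it out without a product structure. Measures are treated in Section 6.

\section{Stratified spaces and groups of homeomorphisms}

Apart from parameter spaces and function spaces, all spaces are locally compact, separable and metrizable. The letter $d$ denotes a metric and $N_\e(K)$ the open $\e$-neighborhood of $K$. Manifolds have no boundary.

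\subsection{Flexible spaces}
A {\em stratified space} is a space $X$ with a finite filtration by closed sets $\emptyset = X^{-1} \subset X^0 \subset \cdots \subset X^r = X$ such that each {\em stratum} $X_k = X^k - X^{k-1}$ is a manifold. The index $k$ need not be the dimension. The first nonempty stratum is called the {\em lowest} one; it is closed. Open subsets and covering spaces inherit stratifications.

An {\em embedding} means a stratum preserving open embedding. An {\em isotopy} is stratum preserving and starts at the identity. For an open set $U$ let $\G(U)$ denote the group of end maps of isotopies with compact support in $U$.

We use the isotopy extension and fragmentation theorems for manifolds \cite{EK}. In particular, if a manifold $N$ is covered by open sets $N_i$, then the groups $\G(N_i)$ generate $\G(N)$.

\begin{defi}\label{d-flex}
A stratified space $X$ is {\em flexible} if the following hold for every $k$.
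\begin{itemize}
\item[(E$_k$)] For each open $U \subset X$, every element of $\G(U \cap X_k)$ is the restriction of an element of $\G(U)$.
\item[(C$_k$)] For each compact $K \subset X_k$ and $\e > 0$ there is a neighborhood $V$ of $K$ in $X$ with the following property. For every neighborhood $W$ of $X_k$ there is an isotopy $\theta_t$ with compact support in $N_\e(K) - X^k$ such that $d(\theta_t, id) < \e$ and $\theta_1(V) \subset W$.
\end{itemize}
\end{defi}

Condition (C$_k$) does not depend on the metric. We can always take $V \subset N_\e(K)$, and then only $W \cap N_\e(K)$ matters.

\begin{lemma}\label{l-local}
$(1)$ The conditions {\rm (E$_k$)} and {\rm (C$_k$)} pass to open subsets. They hold in $X$ if they hold in an open neighborhood of each point of $X_k$.

$(2)$ Suppose $X$ is flexible, $\pi : \wt X \to X$ is a covering and $K \subset X_k$ is compact. For each $\e > 0$ there is a neighborhood $V$ of $K$ with the following property. For every neighborhood $W$ of $\pi^{-1}(X_k)$ there is an isotopy $\theta_t$ of $\wt X$ with support in $\pi^{-1}(N_\e(K) - X^k)$ such that $d(\pi\theta_t, \pi) < \e$ and $\theta_1(\pi^{-1}V) \subset W$.
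\end{lemma}

\begin{proof}
Passage to open subsets is clear, and (E$_k$) is local by fragmentation.

Suppose the conclusion of (2) holds for $K_1$ and $K_2$. We show that it holds for $K_1 \cup K_2$. Take $V_2$ for $(K_2, \e/2)$, then $\delta < \e/2$ with $N_{2\delta}(K_2) \subset V_2$, and then $V_1$ for $(K_1,\delta)$. Put $V = V_1 \cup N_\delta(K_2)$. Given $W$, choose $\theta^2$ for $V_2$ and $W$, and then $\theta^1$ for $V_1$ and $(\theta^2_1)^{-1}(W)$. The isotopy $\theta^2_t\theta^1_t$ has the required properties.

For $\pi = id$ this shows that (C$_k$) is local. It also reduces (2) to the case where $\cl N_\e(K)$ is a compact subset of an evenly covered open set. In that case we apply (C$_k$) in each sheet separately.
\end{proof}

A locally conelike space is flexible by Lemma \ref{l-local}\,(1). Indeed, in the product of $\R^m$ with an open cone on a compact space, an isotopy of $\R^m$ extends by damping the time along the cone lines, and neighborhoods are compressed along those lines.

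\subsection{Consequences of flexibility}
In this subsection $X$ is flexible.

\begin{lemma}\label{l-lift}
Suppose the lowest stratum $S$ has a smooth structure and $\phi_t : S \to S$ is a smooth family of smooth open embeddings with $\phi_0 = id$, which is stationary near a closed set $A \subset S$. Then there is an embedding $\Phi : X \to X$ such that $\Phi|_S = \phi_1$ and $\Phi = id$ near $A$.
\end{lemma}

\begin{proof}
Exhaust $X$ by compact sets $E_i \subset \Int E_{i+1}$ with $E_0 = \emptyset$. Cutting off the velocity field of $\phi_t$, we obtain compactly supported isotopies $\psi^i_t$ of $S$ which agree with $\phi_t$ near $E_i \cap S$ and are stationary near $A$. We take $\psi^0_t = id$. The isotopy $(\psi^{i-1}_t)^{-1}\psi^i_t$ has compact support in $S - (E_{i-1} \cup A)$, so its end map extends to some $\Phi_i \in \G(X - (E_{i-1} \cup A))$. Define $\Phi = \Phi_1 \cdots \Phi_i$ on $E_i$.
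\end{proof}

\begin{lemma}\label{l-shrink}
For each open neighborhood $U$ of a point $x$ there are a neighborhood $V \subset U$ of $x$ and an isotopy $\alpha_t$ $(0 \leq t < \infty)$, fixed outside $U$, such that $\alpha_t(V)$ converges to $x$ as $t \to \infty$. In particular, $X$ is locally connected.
\end{lemma}

\begin{proof}
Let $x \in X_k$. We first find a compact neighborhood $V \subset U$ of $x$ which can be moved into any open neighborhood $U'$ of $x$ by an element of $\G(U)$.

Take a closed ball $D$ about $x$ in a chart of $U \cap X_k$. Take $\e$ such that $B = \cl N_\e(x)$ lies in $U$ and $B \cap X_k \subset D$. Let $V \subset N_\e(x)$ be given by (C$_k$) for $K = \{x\}$. By (E$_k$) there is $\beta \in \G(U)$ with $\beta(D) \subset U'$. Apply (C$_k$) to $W = \beta^{-1}(U') \cup (X - B)$. Then $\beta\theta_1(V) \subset U'$.

Now take a decreasing neighborhood basis $U = U_0 \supset U_1 \supset \cdots$ at $x$ and corresponding sets $V_i \subset U_i$. During the time $[i,i+1]$ we move $V_i$ into $V_{i+1}$ by an isotopy supported in $U_i$.
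\end{proof}

The next lemma adapts the intrinsic stratification of locally conelike spaces (cf.\,\cite{Ki}).

\begin{lemma}\label{l-intrinsic}
The space $X$ has a flexible stratification which is preserved by every homeomorphism between open subsets of $X$.
\end{lemma}

\begin{proof}
Call $x$ and $y$ equivalent if some homeomorphism between open neighborhoods takes $x$ to $y$. Let $\delta(x)$ be the largest $k$ such that $x$ is equivalent to a point of $X_k$.

Suppose $y \in X_k$ and $\delta(y) = k$. Take an open neighborhood $U$ of $y$ such that $U \cap X^k$ is a ball in $X_k$. Then $\delta > k$ on $U - X_k$, and $\delta = k$ on $U \cap X_k$ by (E$_k$). Every point with $\delta = k$ is equivalent to such a $y$. Hence the sets $\{\delta \leq k\}$ are closed and define a stratification.

All homeomorphisms preserve $\delta$. Thus (E$_k$) and (C$_k$) for the old stratification of $U$ imply the same conditions for the new one, and Lemma \ref{l-local}\,(1) applies.
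\end{proof}

\section{Flexibility of manifold stratified spaces}

\subsection{Tubes}
A {\em manifold stratified space} \cite[Section 2]{Hu2} is a space partitioned into finitely many locally closed manifolds, subject to the frontier condition and three further conditions. For each pair of incident strata, the lower one is forward tame in their union, and the evaluation from the homotopy link to the lower one is a fibration. Moreover, the local homotopy links are compactly dominated. We number the strata so that each $X^k = X_0 \cup \cdots \cup X_k$ is closed. The definition enters only through the following theorem.

\begin{theorem}[Hughes \cite{Hu2}]\label{t-hughes}
Suppose $X$ is as in Theorem \ref{t-flex} and $Y$ is a closed union of non-maximal strata. Then $Y$ has an open neighborhood $U$ which is the teardrop of a proper stratified approximate fibration $p : U - Y \to Y \times \R$.
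\end{theorem}

The teardrop condition means that $p$ extends continuously to $U \to Y \times (-\infty,\infty]$ by $p(y) = (y,\infty)$, and that the preimages of neighborhoods of $(y,\infty)$ form a neighborhood basis at $y$. The extended map is proper.

We need the following case of the lifting property. Suppose $f$ is a map of a compact space into $U - Y$ and $F_t$ is a homotopy of $pf$ within one stratum of $Y \times \R$. Then $f$ has homotopies $f_t$, with each track in a single stratum, such that $pf_t$ is arbitrarily close to $F_t$.

Let $x$ be a point of a non-maximal stratum $X_k$ of dimension $m$. Apply Theorem \ref{t-hughes} to $Y = \cl X_k$ and restrict $p$ over $B \times (c,\infty]$, where $B$ is a small open ball about $x$ in $X_k$ and $c$ is large. After a change of coordinates we obtain an open neighborhood $T \subset X - X^{k-1}$ of $x$ and a proper map
\[ p : T \longrightarrow \R^m \times (-\infty,\infty] \]
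with the following properties.
\begin{itemize}
\item[(T1)] $p$ identifies $T \cap X_k = p^{-1}(\R^m \times \{\infty\})$ with $\R^m$.
\item[(T2)] The strata of $T - X_k$ have dimension $\geq 5$.
\item[(T3)] If an inclusion $\Omega' \subset \Omega$ of open subsets of $\R^{m+1}$ is a homotopy equivalence, then $(X_i \cap p^{-1}\Omega,\ X_i \cap p^{-1}\Omega')$ is $\infty$-connected for each $i$.
\end{itemize}
Here (T2) holds because minimal strata are closed. For (T3), project a relative disk to $(\Omega,\Omega')$, deform it into $\Omega'$ and lift the deformation approximately.

We call $(T,p)$ a {\em tube}. It remains a tube when we restrict it over an open ball of $\R^m$ and put arbitrary topological coordinates on that ball.

\subsection{Engulfing}
We use the topological engulfing theorem.

\begin{theorem}[Newman \cite{Ne}, cf.\,{\cite[Chapter 4]{Ru}}]\label{t-newman}
Suppose $O$ is an open subset of an $n$-manifold $N$ and $(N,O)$ is $(n-3)$-connected. Suppose $L$ is a closed locally tame subset of dimension $\leq n-3$ and $L - O$ is compact. Then $L \subset \alpha(O)$ for some $\alpha \in \G(N)$.
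\end{theorem}

Call an open subset $O$ of a stratified space $W$ {\em absorbing} if every closed set $C$ of $W$ contained in $O$ lies in a closed set $C' \subset O$ such that $(N - C', (N \cap O) - C')$ is $\infty$-connected for each stratum $N$. This property is invariant under stratum preserving homeomorphisms.

\begin{lemma}\label{l-two}
Suppose all strata of $W$ have dimension $\geq 5$ and $W$ satisfies {\rm (E$_i$)} for all $i$. If $O_1, O_2$ are absorbing and $Z = W - (O_1 \cup O_2)$ is compact, then $\theta(O_1) \cup O_2 = W$ for some $\theta \in \G(W)$.
\end{lemma}

\begin{proof}
Suppose first that $W$ is an $n$-manifold. We use Stallings' argument with dual skeleta. We may move both $O_1$ and $O_2$, since $\beta_1(O_1) \cup \beta_2(O_2) = W$ gives $\theta = \beta_2^{-1}\beta_1$. Cover $Z$ by the interiors of closed coordinate cubes $B_1, \dots, B_s$. It suffices to reduce $s$ by one.

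Write $W - \bigcup_i \Int B_i = C_1 \cup C_2$ with closed sets $C_a \subset O_a$, and take closed neighborhoods $C_a^+ \subset O_a$ of $C_a$. Take a cube $B$ in the chart of $B_s$ with $B_s \subset \Int B$. Triangulate $B$ so finely that each simplex meeting $C_a$ lies in $C_a^+$ and no simplex meeting $B_s$ touches one meeting $\partial B$. Let $L_1$ be the $(n-3)$-skeleton and $L_2$ the dual $2$-skeleton.

Apply Theorem \ref{t-newman} in the complement of the closed set $(C_a^+)'$ given by the absorbing property. We obtain $\alpha_a \in \G(W)$ with $\alpha_a(O_a) \supset L_a \cup C_a^+$. Now push along the join segments from $L_1$ toward $L_2$, keeping small neighborhoods of $L_1$ and $L_2$ fixed. Damp the push by a function of the midpoints of the segments, so that it is complete on simplices meeting $B_s$ and trivial on those meeting $\partial B$. This gives $\sigma \in \G(W)$, supported in $B$ and preserving each simplex, with
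\[ B_s \subset \sigma\alpha_1(O_1) \cup \alpha_2(O_2). \]
Since $C_1 \subset \sigma(C_1^+)$, this union also contains $C_1 \cup C_2$. So its complement is covered by $\Int B_1, \dots, \Int B_{s-1}$.

In general, suppose inductively that $Z$ misses $W^{i-1}$. Then $Z \cap W_i$ is compact. Apply the manifold case to $W_i$ and extend the resulting map to an element of $\G(W - W^{i-1})$. After moving $O_1$ by it, the set $Z$ is still compact and misses $W^i$.
\end{proof}

In the next two lemmas $(T,p)$ is a tube for $X_k$, and we assume (E$_i$) for $i > k$. Let $u$ be any one of the coordinates of $\R^{m+1}$, and let $e \in \R^m$ denote the remaining ones. By composition with $p$ we regard $e$, $u$ and functions of them as functions on $T - X_k$. The lemmas are versions of the engulfing and stacking lemmas of T.\,A.~Chapman \cite{Ch}.

\begin{lemma}\label{l-lens}
Suppose $a \leq b$ are continuous functions of $e$ which agree outside a bounded set. Let $L \subset \R^{m+1}$ be the closure of $\{a < u < b\}$. For each $\eta > 0$ there is an isotopy $\theta_t$ with compact support in $p^{-1}(N_\eta(L))$ such that
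\[ |e\theta_t - e| < \eta \quad\text{and}\quad \theta_1(\{u \geq a\}) \subset \{u > b - \eta\}. \]
\end{lemma}

\begin{proof}
Put $s = 2^m$ and $\kappa = \eta/(s+1)$. Take a partition of unity $\lambda_1, \dots, \lambda_s$ on $\R^m$ such that the support of $\lambda_i$ is covered by a discrete family $\mathcal Q_i$ of open cubes of diameter $< \eta/s$. Put
\[ h_i = a + (b-a)(\lambda_1 + \cdots + \lambda_i) - i\kappa. \]
For $Q \in \mathcal Q_i$ let $W_Q$ be the subset of $T - X_k$ where $e \in Q$, $a < b$ and $a - \eta < u < b + \eta$. The set $\{h_{i-1} \leq u \leq h_i\}$ is compact and is covered by finitely many of the disjoint open sets $W_Q$, since $(b-a)\lambda_i \geq \kappa$ on it.

The set $O_1 = \{u < h_{i-1}\}$ is absorbing in $W_Q$. Indeed, since $p$ is proper, a closed subset of $W_Q$ contained in $O_1$ lies in $C' = \{u \leq h'\}$ for some continuous function $h'$ of $e$ with $a - \eta < h' < h_{i-1}$, and (T3) applies. The same holds for $O_2 = \{u > h_i\}$.

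Lemma \ref{l-two}, applied in these $W_Q$, gives an isotopy $\theta^i_t$ which changes $e$ by less than $\eta/s$ and satisfies $\theta^i_1(\{u < h_{i-1}\}) \supset \{u \leq h_i\}$. Put $\theta_t = \theta^s_t \cdots \theta^1_t$. Then $\theta_1(\{u < a\}) \supset \{u \leq b - s\kappa\}$, and we pass to complements.
\end{proof}

\begin{lemma}\label{l-cover}
Suppose $\nu \geq 0$ is a smooth function on $\R^{m+1}$ with compact support, and $\phi_t$ is the flow of $\nu\,\partial/\partial u$. For each $\e > 0$ there is an isotopy $\Theta_t$ with compact support in $p^{-1}(N_\e(\Supp \nu))$ such that $|p\Theta_t - \phi_t p| < \e$ for $0 \leq t \leq 1$.
\end{lemma}

\begin{proof}
Take an integer $n$ with $\sigma = \max \nu / n < \e/4$ and put $\phi = \phi_{1/n}$. For any $\delta > 0$ we construct an isotopy $\theta_t$ with compact support over $N_\delta(\Supp \nu)$ such that
\[ |p\theta_1 - \phi p| < \delta, \qquad |p\theta_t - p| < \sigma + \delta. \tag{$*$} \]
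Since $\phi$ is Lipschitz, running this isotopy $n$ times gives $\Theta_t$ when $\delta$ is small.

For $j \in \mathbb Z$ put $a_j = j\kappa$ and define $b_j$ by $\phi(e,a_j) = (e,b_j(e))$. Here $\kappa < \delta/4$ is so small that $b_{j+1} - b_j < \delta/4$. Let $c = \inf_{j,e}(b_{j+1} - b_j)$, so that $0 < c \leq \kappa$. We have $b_j \equiv a_j$ except for a finite number $J$ of indices. Take $\eta < c/8$ with $J\eta < \delta/4$ such that each $b_j$ varies by less than $c/8$ over distances $\leq (J+1)\eta$.

Let $\theta^j$ be given by Lemma \ref{l-lens} for $(a_j,b_j,\eta)$, with $\theta^j$ trivial if $b_j \equiv a_j$. We perform these isotopies one after another, in decreasing order of $j$.

Follow a point $z$ with $a_j \leq u(z) < a_{j+1}$, and put $\beta_i = b_i(e(z))$. Its $e$-coordinate changes by at most $J\eta$ in total. Hence $\theta^i$ can move this point only within the range $a_i - \eta < u < \beta_i + c/4$, and $\theta^i$ takes it from $u \geq a_i$ to $u > \beta_i - c/4$. It follows that:
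\begin{itemize}
\item[(a)] the isotopies $\theta^i$ with $i \geq j+2$ do not move the point;
\item[(b)] after $\theta^{j+1}$ we have $a_j \leq u < \beta_{j+1} + c/4$;
\item[(c)] after $\theta^j$ we have $\beta_j - c/4 < u < \beta_{j+1} + c/4$;
\item[(d)] the isotopies $\theta^i$ with $i < j$ do not move it any more.
\end{itemize}
The $u$-coordinate of $\phi p(z)$ lies in $[\beta_j,\beta_{j+1}]$, and $\beta_{j+1} \leq a_{j+1} + \sigma$. This proves $(*)$.
\end{proof}

Condition (E$_k$) below is a form of Quinn's isotopy extension theorem \cite{Qu}. We include a proof because the control of supports is essential for us.

\begin{proof}[\bf Proof of Theorem \ref{t-flex}]
We use descending induction on $k$. Maximal strata are open, and both conditions are trivial for them. Otherwise, by Lemma \ref{l-local} we may work in a tube. Let $w$ be the last coordinate of $\R^m \times (-\infty,\infty]$. By (T1) and properness, the distance from $z \in T$ to its $\R^m$-coordinate, viewed as a point of $X_k$, tends to $0$ as $w(z) \to \infty$. The convergence is uniform over compact subsets of $\R^m$.

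(C$_k$): Take $u = w$. Let $K_i$ be the closed Euclidean $i\eta$-neighborhood of $K$ in $\R^m$, and put $V = p^{-1}(K_1 \times [a,\infty])$, where $\eta$ is small and $a$ is a large constant. A given $W$ contains $p^{-1}(K_2 \times [a',\infty])$ for some $a' > a$. Apply Lemma \ref{l-lens} with $b = a' + \eta$ on $K_2$ and $b = a$ outside $K_3$. The isotopy moves $V$ into $W$, has compact support over $K_4 \times (a-\eta,\infty)$, and changes $e$ by less than $\eta$. So it meets the requirements of (C$_k$) for a choice of $\eta$ and $a$ independent of $W$.

(E$_k$): We may assume $m \geq 1$. By fragmentation and restriction of the tube, we may assume that $\R^m \subset U$ and that the given homeomorphism $\phi$ has compact support in $\R^m$.

First let $s_t$ be the flow of $\nu\,\partial/\partial x_1$, where $\nu \geq 0$ is smooth with compact support in $\R^m$. Take a smooth $\chi \geq 0$, supported in $[-2/3,2/3]$, with $\sum_{i \in \mathbb Z} \chi(w-i) = 1$. For $i \geq i_0 \geq 4$ apply Lemma \ref{l-cover} to the field $\chi(w-i)\nu\,\partial/\partial x_1$ with $\e = 1/i$. The resulting isotopies with $i$ even have disjoint supports and combine to an isotopy $\Theta'_t$ of $T - X_k$. Those with $i$ odd give $\Theta''_t$.

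The isotopy $\Theta'_t\Theta''_t$ changes $w$ by less than $1$. Its effect on the $\R^m$-coordinate differs from $s_t$ by an amount which tends uniformly to $0$ as $w \to \infty$. Hence it extends by $s_t$ to an isotopy of $T$. The support is compact, and lies in $U$ if $i_0$ is large. Thus $s_1$ extends to an element of $\G(U)$. Since the coordinates on $\R^m$ were arbitrary, so does every conjugate of $s_1$ in $\HH(\R^m)$.

We finish with R.\,D.~Anderson's trick \cite{An}. Take an open ball $B \supset \Supp \phi$ and a homeomorphism $\tau$ supported in $B$ such that the sets $\tau^i(\Supp\phi)$, $i \geq 0$, are disjoint and converge to a point. Then $\phi = [F,\tau]$ for $F = \prod_{i \geq 0} \tau^i\phi\tau^{-i}$. Choose $\nu$ with $s_1(B) \cap B = \emptyset$. Then $\phi = [[F,s_1],\tau]$, which is a product of four conjugates of $s_1^{\pm 1}$.
\end{proof}

\section{Proof of Theorem \ref{t-def} in the handle case}

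\subsection{Germs of families}
Fix a topological space $P$ with a base point $o$, and let $X$ be flexible. A {\em family} on an open set $O \subset X$ consists of embeddings $f_h : O \to X$, depending continuously on $h$ in a neighborhood of $o$, such that $f_o$ is the inclusion. Let $\mathcal F_z$ be the set of germs of families at $(o,z) \in P \times X$.

These germs form a group under composition. To see that inverses exist, take a compact neighborhood $Q \subset O$ of $z$ and a connected open neighborhood $O'$ of $z$ with $\cl O' \subset \Int Q$. For $h$ near $o$ the set $O'$ contains $f_h(z)$ and misses $f_h(\Fr Q)$, so it lies in $f_h(\Int Q)$. The map $(h,z') \mapsto f_h^{-1}(z') \in Q$ has closed graph and is therefore continuous.

The groups $\mathcal F_z$ are the stalks of a sheaf on $X$, and {\em section} refers to this sheaf. We use the following facts.
\begin{itemize}
\item[(F1)] Sections over two closed sets which agree on the intersection can be glued.
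\item[(F2)] A section over a compact set is represented by one family on a neighborhood of that set.
\item[(F3)] A section over $X$ with compact support is represented by a family in $\HH^s(X)$, supported in any given neighborhood of the support.
\item[(F4)] An embedding $\Phi$ pulls a section $f$ back to the section $f^\Phi = \Phi^{-1}f\Phi$.
\end{itemize}
For (F2), patch finitely many representatives. The patched maps are injective on the members of a fixed open cover, and hence on a fixed compact neighborhood when $h$ is near $o$. Surjectivity in (F3) follows from the argument for inverses.

We call $X$ {\em soft} if for all compact sets $C \subset D$ every section over $C$ extends over $D$.

\begin{lemma}\label{l-soft}
$(1)$ If $X$ is covered by soft open sets, then $X$ is soft.

$(2)$ Suppose $S$ is closed, $X - S$ is soft, and $C, D$ are compact sets with $D \cap S \subset C \subset D$. Then every section over $C$ extends over $D$.
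\end{lemma}

\begin{proof}
(1) Write $D$ as a finite union of compact subsets of soft open sets, and extend over these one at a time, using (F1).

(2) By (F2) the section extends to a compact neighborhood $Q$ of $C$. The compact set $D' = D - \Int Q$ lies in $X - S$. Extend from $D' \cap Q$ to $D'$ and glue.
\end{proof}

\subsection{The handle lemma}

\begin{lemma}\label{l-handle}
Suppose $X$ is flexible with lowest stratum $S = \R^j \times \R^l$, whose points we write as $(x,y)$. Assume that every flexible space with fewer nonempty strata is soft. Let $f$ be a section over $S$ with $f = 1$ on $\{|x| \geq 1\}$. Then there is a section $g$ over $X$ with compact support such that $g = f$ on $\R^j \times 0$.
\end{lemma}

\begin{proof}
{\em Step 1: Furling.} Let $u$ be one of the $y$-coordinates and let $\tau$ be the translation $u \mapsto u + 6$ of $S$. Take a diffeomorphism $\gamma$ of $S$, given by a diffeomorphism of the $u$-axis, with $\gamma = id$ near $\{u \leq -2\}$ and $\gamma = \tau$ near $\{u \geq -1\}$.

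Apply Lemma \ref{l-lift} to the linear isotopies from $id$ to $\gamma$ and to $\gamma^{-1}\tau$. We obtain embeddings $\Gamma, \Delta : X \to X$ which extend $\gamma$ and $\gamma^{-1}\tau$, and which are the identity near the subsets $\{u \leq -2\}$ and $\{u \geq -1\}$ of $S$ respectively. Then $T = \Gamma\Delta$ extends $\tau$ and agrees with $\Gamma$ near $\{u \geq -1\}$. Define a section over $S$ by
\[ f' = f \cdot (f^\Gamma)^{-1} \cdot f^T. \]
It satisfies
\[ f' = f^T \text{ on } \{u \leq -2\}, \qquad f' = f \text{ on } \{u \geq -1\}, \qquad f' = 1 \text{ on } \{|x| \geq 1\}. \]
In particular $(f')^T = f'$ on $\{-4 < u < -2\}$.

Extend $u$ to a continuous function on $X$ and put
\[ N = \{ z \in X : |u(z)| < 4,\ |u(Tz) - u(z) - 6| < 1/2 \}. \]
Let $X'$ be obtained from $N$ by identifying $z$ with $Tz$ whenever both lie in $N$. The points $z, Tz, T^2z$ never all lie in $N$, so this is an equivalence relation. The relation is closed in $N \times N$, because $T$ is defined on all of $X$. The quotient map is open, and it is injective on any set where $u$ varies by less than $5$.

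Hence $X'$ is a stratified space locally isomorphic to $X$, and it is flexible by Lemma \ref{l-local}. Its lowest stratum is $S/\tau$, and $f'$ descends to a section over $S/\tau$. The quotient map embeds $N \cap \{|u| < 1\}$ and carries $f$ to this section there.

Repeat the construction for the other $y$-coordinates. We obtain
\begin{itemize}
\item[(a)] a flexible space $Y$, with no more nonempty strata than $X$, whose lowest stratum is $S_Y = \R^j \times (\R/6\mathbb Z)^l$;
\item[(b)] a section $f_Y$ over $S_Y$ with $f_Y = 1$ on $\{|x| \geq 1\}$;
\item[(c)] an embedding into $Y$ of an open neighborhood $O$ of $\R^j \times 0$ in $X$, which is the natural projection on $O \cap S$ and carries $f$ to $f_Y$.
\end{itemize}

Since $S_Y$ is an ANR, we may shrink $Y$ so that it retracts onto $S_Y$. Pulling back the covering $S \to S_Y$ by the retraction, we get a covering $\pi : \wt Y \to Y$ and a retraction $q : \wt Y \to S$ onto the lowest stratum of $\wt Y$. The space $\wt Y$ is flexible. After shrinking $O$, the embedding in (c) lifts to an embedding which is the identity on $O \cap S$. In this way we regard $O$ as an open subset of both $X$ and $\wt Y$.

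\vskip 1mm
{\em Step 2: Cutting off.} Let $K$ be the compact subset $\{|x| \leq 1\}$ of $S_Y$. Take an open neighborhood $V$ of $K$ as in Lemma \ref{l-local}\,(2), with $\e$ so small that the isotopies given there change $q$ by less than $1$. Take a compact neighborhood $D \subset V$ of $K$.

The space $Y - S_Y$ is soft by assumption. By Lemma \ref{l-soft}\,(2), the section which is $f_Y$ on $D \cap S_Y$ and $1$ on $\Fr D$ extends over $D$. Extend it by $1$ over $Y$. By (F3) it is represented by a family $F_h \in \HH^s(Y)$ with supports in a compact set $Z \subset V$.

For $h$ near $o$ the map $F_h$ has a unique lift $\wt F_h \in \HH^s(\wt Y)$ with $|q\wt F_h - q| < 1$. These lifts form a family supported in $\wt Z = \pi^{-1}(Z)$, which represents $f$ on $\R^j \times 0$. Note that $q|_{\wt Z}$ is proper.

\vskip 1mm
{\em Step 3: Compression into $O$.} Take $R$ such that $|x| \leq R-1$ on $q(\wt Z)$. Take $\eta > 0$ such that $B = \{|x| \leq R,\ |y| \leq 2\eta\} \subset S$ lies in $O$. Let $O'$ be an open neighborhood of $B$ with compact closure in $O$. Define
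\[ \phi : S \to S, \qquad \phi(x,y) = (\lambda(y)x, \rho(y)). \]
Here $\rho$ is a radial diffeomorphism of $\R^l$ onto $\{|y| < 2\eta\}$, and $\lambda : \R^l \to (0,1]$ is a smooth function tending to $0$ at infinity, with $\rho(y) = y$ and $\lambda(y) = 1$ for $|y| \leq \eta$. Then $\phi$ maps $\{|x| \leq R\}$ into $B$ and has the following property.
\begin{itemize}
\item[$(\sharp)$] If two points of $\{|x| \leq R\}$ at distance $\leq 3$ tend to infinity, then the distance between their images tends to $0$.
\end{itemize}
Since $B$ is compact, we may measure the latter distance in a metric $d$ of $\wt Y$.

By Lemma \ref{l-lift}, applied to the linear isotopy, $\phi$ extends to an embedding $\Phi : \wt Y \to \wt Y$ which is the identity near $\R^j \times 0$. We have no control of $\Phi$ away from $S$, so we first move $\wt Z$ very close to $S$. Let $W$ be the set of $z \in \wt Y$ such that either $q(z) \in \{|x| > R\}$, or
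\[ \Phi(z) \in O' \quad\text{and}\quad d(\Phi(z), \phi q(z)) < \frac{1}{1 + |q(z)|}. \tag{$\flat$} \]
This is an open neighborhood of $S$. By the choice of $V$ there is $\theta \in \HH^s(\wt Y)$, equal to the identity near $S$, with $\theta(\wt Z) \subset W$ and $|q\theta - q| < 1$. By the choice of $R$, every point of $\theta(\wt Z)$ satisfies $(\flat)$.

Put $\Psi = \Phi\theta$ and define
\[ g_h = \Psi \wt F_h \Psi^{-1} \ \text{ on } \Psi(\wt Y), \qquad g_h = id \ \text{ on } \wt Y - \Psi(\wt Y). \]
This is a stratum preserving bijection which moves only points of $\Psi(\wt Z) \subset O'$. For $z \in \wt Z$ the points $q\theta(z)$ and $q\theta\wt F_h(z)$ lie in $\{|x| \leq R\}$ at distance $\leq 3$. So $(\sharp)$ and $(\flat)$ give
\[ d(g_h\Psi(z), \Psi(z)) \to 0 \quad \text{as } z \to \infty \text{ in } \wt Z, \text{ uniformly in } h. \]
Hence $(h,z) \mapsto g_h(z)$ is continuous at the points $z$ outside the open set $\Psi(\wt Y)$ as well as inside it. Thus $g_h$ is a family of homeomorphisms supported in the compact set $\cl O' \subset O$, and we may regard it as a family in $\HH^s(X)$. It represents $f$ on $\R^j \times 0$, because $\Psi = id$ near this set.
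\end{proof}

\section{Proof of Theorem \ref{t-def} in the general case}

\begin{proposition}\label{p-soft}
Every flexible space is soft.
\end{proposition}

\begin{proof}
We use induction on the number of nonempty strata, starting with the empty space. Let $S$ be the lowest stratum of $X$. Then $X - S$ is soft, and by Lemma \ref{l-soft}\,(1) we may assume that $S = \R^m$.

We first show that a section $f$ over a compact subset of $S$ extends over $X$. By (F2) we may assume that this subset is a finite subcomplex of a cubical grid. We treat its cubes in order of increasing dimension. Suppose a global section $g$ agrees with $f$ on the union $L$ of the cubes which precede a $j$-cube $\sigma$. Then $f' = g^{-1}f$ is defined near $\sigma$ and equals $1$ near $\partial\sigma$.

Let $\sigma^\circ$ be the open cube, and put $S' = \sigma^\circ \times (-\eta,\eta)^{m-j} \subset S$. For small $\eta$ the set $S'$ misses $L$, the section $f'$ is defined on $S'$, and $f' = 1$ wherever the first coordinate is outside a fixed compact subset of $\sigma^\circ$. After a smooth change of coordinates, Lemma \ref{l-handle} applies to the open subset $(X - S) \cup S'$. It gives a section $g'$, compactly supported in this subset, with $g' = f'$ on $\sigma^\circ$. Extend $g'$ by $1$. Then $gg' = f$ on $L \cup \sigma$.

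Now let $C \subset D$ be any compact sets and $f$ a section over $C$. Extend $f|_{C \cap S}$ over $D \cap S$, glue the result to $f$, and apply Lemma \ref{l-soft}\,(2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-def}]
Take $(P,o) = (\mathcal E,i)$. Softness has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If $C'$ is compact and $B$ is closed, then a section over $C'$ which is $1$ on $B \cap C'$ extends to a compactly supported section over $X$ which is $1$ on $B$.
\end{itemize}
Indeed, take a compact neighborhood $D$ of $C'$, prescribe the value $1$ on $(B \cap D) \cup \Fr D$, and extend over $D$ and then by $1$.

Apply $(\dagger)$ to the tautological family $f_h = h$ over $C$. We obtain an extension $f_0$ with compact support in $U - A$. Take compact sets $K', K \subset U - A$ with $\Supp f_0 \subset \Int K'$ and $K' \subset \Int K$. Cover $K'$ by compact sets $C_1, \dots, C_s$ with $C_a \subset \Int V_a$, where $V_a \subset \Int K$ is shrunk to a point by an isotopy $\alpha^a_t$ fixed outside $K$ (Lemma \ref{l-shrink}). Put $C_0 = X - \Int K'$.

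Suppose inductively that $f_{a-1} = 1$ on $C_0 \cup \cdots \cup C_{a-1}$. By $(\dagger)$ there is a section $g^a$ which equals $f_{a-1}$ on $C_a$, and equals $1$ on $C_0 \cup \cdots \cup C_{a-1}$ and outside $\Int V_a$. Put $f_a = (g^a)^{-1}f_{a-1}$. In the end $f_s = 1$, that is, $f_0 = g^1 \cdots g^s$.

Represent $g^a$ by homeomorphisms $g^a_h$ supported in $V_a$. Then $g^1_h \cdots g^s_h = h$ on $C$ for all $h$ in a neighborhood $\mathcal U$ of $i$. As in the Alexander trick, put
\[ g_t(h) = \prod_{a=1}^s \alpha^a_{-\log t}\; g^a_h\; (\alpha^a_{-\log t})^{-1} \quad (0 < t \leq 1), \qquad g_0(h) = id. \]
The $a$-th factor is supported in $\alpha^a_{-\log t}(V_a)$, whose diameter tends to $0$ with $t$. So the homotopy is continuous, and it satisfies (1)--(4).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-main}\,(1)]
The space $X$ is flexible by Theorem \ref{t-flex} and the remark after Lemma \ref{l-local}. Theorem \ref{t-def} with $C = U = X$ and $A = A' = \emptyset$ contracts a neighborhood of $id$ in $\HH^s(X)$, keeping $id$ fixed. By continuity, sufficiently small neighborhoods of $id$ are contracted within any given one. Hence $\HH^s(X)$ is locally contractible. For the stratification of Lemma \ref{l-intrinsic} this group is $\HH(X)$.
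\end{proof}

\section{Measure-preserving homeomorphisms}

In this section $X$ is flexible. Let $M$ be the union of the interiors in $X$ of the strata, and put $\Sigma = X - M$. By (E$_k$), each component of a stratum lies either in $M$ or in $\Sigma$. For the stratification of Lemma \ref{l-intrinsic}, $M$ is the set of points with Euclidean neighborhoods.

Let $\omega$ be a good Radon measure with $\omega(\Sigma) = 0$. An embedding is {\em regular} if it and its inverse preserve null sets. Let $\HH^s(X;\omega\reg)$ be the group of regular elements of $\HH^s(X)$. Following \cite{Fa}, we first contract within this group and then correct the measure.

We need two results on a good measure $\nu$ on the cube $I^n$ with $\nu(\partial I^n) = 0$. Let $\HH_\partial(I^n)$ be the group of homeomorphisms which fix $\partial I^n$ pointwise.
\begin{itemize}
\item[(OU)] Any other such measure with the same total mass is the image of $\nu$ under an element of $\HH_\partial(I^n)$ \cite{OU}.
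\item[(Fa)] On the space of measures with the same null sets and total mass as $\nu$, with the weak topology, there is a continuous map $s$ into $\HH_\partial(I^n)$ such that $s(\mu)_*\mu = \nu$ and $s(\nu) = id$ (\cite{Fa}, cf.\,\cite[Theorem 2.1]{Ya}).
\end{itemize}

\subsection{Regular homeomorphisms}

\begin{lemma}\label{l-reg}
An isotopy $\theta_t$ with compact support in an open set $U$ can be uniformly approximated by regular isotopies with compact support in $U$ which agree with $\theta_t$ on $\Sigma$.
\end{lemma}

\begin{proof}
On a cube, every $g \in \HH_\partial(I^n)$ is a limit of regular elements. To see this, take a fine grid whose walls are null for $\nu$ and $g_*\nu$. In each cell use (OU) to carry $g_*\nu$ to a multiple of $\nu$, and compose with $g$. Moreover, a regular element near $id$ is joined to $id$ by a small regular isotopy, namely the Alexander isotopy in coordinates in which $\nu$ is a multiple of Lebesgue measure.

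Next suppose $X$ is a manifold. Cover the support of $\theta_t$ by the interiors of finitely many coordinate cubes in $U$ with null boundaries. For a fine subdivision of time, each $\theta_{t_{i+1}}\theta_{t_i}^{-1}$ is a product of homeomorphisms near $id$, one supported in each cube \cite{EK}. Approximate these factors very closely by regular ones and join them to $id$ by small regular isotopies. Concatenation gives the required approximation.

In general, take an open neighborhood $U'$ of the support with compact closure in $U$, and consider $\theta_t$ on the manifold $N = U' \cap M$. Exhaust $N$ by compact sets which grow so fast that the tracks of their frontiers have a discrete family of neighborhoods. By the isotopy extension theorem there is an isotopy $\alpha_t$, compactly supported in each of these neighborhoods, which agrees with $\theta_t$ near the frontiers. Then $\theta_t = \alpha_t\beta_t$, where each of $\alpha_t$ and $\beta_t$ is a union of isotopies with compact supports in a discrete family of open subsets of $N$.

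Apply the manifold case to these pieces, with sufficiently small errors. We obtain a regular isotopy of $N$ whose distance from $\theta_t$ is small and tends to $0$ at infinity in $N$. It extends by $\theta_t$ over $X$.
\end{proof}

\begin{proposition}\label{p-reg}
If $X$ is compact, then $\HH^s(X;\omega\reg)$ is locally contractible.
\end{proposition}

\begin{proof}
Repeat Sections 4 and 5 with families of regular embeddings. Regularity is preserved by composition, inversion, gluing and lifting. It is also preserved when a homeomorphism of an open set is extended by the identity, as in Step 3 of Lemma \ref{l-handle}. So we only need to choose the auxiliary maps to be regular. The spaces $Y$ and $\wt Y$ then inherit classes of good measures, and Lemma \ref{l-reg} applies to them too.

In (C$_k$) we take $V$ compact. The requirements on the isotopy are then open conditions, so it can be made regular by Lemma \ref{l-reg}. The same holds for each of the successive isotopies in Lemma \ref{l-shrink}.

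Lemma \ref{l-lift} is applied only to connected strata $S$. If $S \subset \Sigma$, then Lemma \ref{l-reg} makes each $\Phi_i$ regular without changing it on $S$. Otherwise the stratum $S = \R^m$ in Proposition \ref{p-soft} is open and closed, and we may replace $X$ by $S$. By (OU) we can choose this chart so that its null sets are the Lebesgue null sets. All auxiliary maps in Lemma \ref{l-handle} can then be taken smooth, and so they are regular.
\end{proof}

\subsection{Correction of measures}
We extend M.~Brown's mapping theorem \cite{Br} to flexible spaces.

\begin{lemma}\label{l-finite}
A compact subset of an open set $U$ meets only finitely many components of $U \cap M$.
\end{lemma}

\begin{proof}
We may assume $U = X$, and we use induction on the number of nonempty strata. It suffices to show that each point $x \in \Sigma$ of the lowest stratum $S = X_k$ has a neighborhood meeting only finitely many components of $M$.

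Take a compact neighborhood $K \subset \Sigma$ of $x$ in $S$, and $\e$ such that $B = \cl N_{2\e}(x)$ is compact and $B \cap S \subset K$. Let $V$ be an open set given by (C$_k$). For $z \in M \cap N_\e(x)$ apply (C$_k$) with $W = X - \{z\}$. Then $\theta_1^{-1}(z)$ lies in $B - V$ and in the same component of $M$ as $z$. The set $B - V$ is a compact subset of $X - S$, so it meets only finitely many components.
\end{proof}

\begin{lemma}\label{l-brown}
Suppose $X$ is compact and $N$ is an $n$-dimensional component of $M$. Then there is a continuous map $\pi : I^n \to X$ which embeds $\Int I^n$ onto an open set $B \subset N$, such that $\pi(\partial I^n) \cap B = \emptyset$ and $\omega(N - B) = 0$.
\end{lemma}

\begin{proof}
Put $c = \dim X + 1$. The space $X$ has arbitrarily fine finite open covers consisting of $c$ disjoint families. Shrink such a cover to a cover by compact sets and apply Lemma \ref{l-finite}. For each $i \geq 1$ we obtain a finite cover $\mathcal P_i$ of $N$ by nonempty connected open sets of diameter $< 2^{-i}$, again consisting of $c$ disjoint families. Put $\mathcal P_0 = \{N\}$.

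Every connected open set $Q \subset N$ contains a compact set of almost full measure which can be moved into any nonempty open subset of $Q$ by an element of $\G(Q)$. If $n \geq 2$, take a finite disjoint union of coordinate cubes. If $n = 1$, take an arc.

Suppose $\pi' : I^n \to N$ is a topological embedding, $J \subset \Int I^n$ is compact, and $\pi'(J)$ meets a connected open set $P$. Every component of $P - \pi'(J)$ has a frontier point in $\pi'(J)$, so it meets $\pi'(\Int I^n)$. Apply the previous paragraph to finitely many of these components. Thus, after composing $\pi'$ with a homeomorphism supported in $P - \pi'(J)$ and then enlarging $J$, the measure of $P - \pi'(J)$ is as small as we wish.

Start with a coordinate cube $\pi_0$ and a nonempty compact set $J_0 \subset \Int I^n$. Suppose $\pi_i(J_i)$ meets each member of $\mathcal P_i$. Perform the operation above for all these members, one disjoint family after another. We obtain $\pi_{i+1}$ and $J_{i+1} \supset J_i$ such that
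\[ \pi_{i+1} = \pi_i \text{ on } J_i, \qquad d(\pi_{i+1},\pi_i) \leq c\,2^{-i} \quad (i \geq 1). \]
We make $\omega(N - \pi_{i+1}(J_{i+1}))$ less than $2^{-i}$ and less than the measure of each member of $\mathcal P_{i+1}$, so that the induction continues. We also arrange that the interiors of the $J_i$ exhaust $\Int I^n$.

The uniform limit $\pi$ agrees with $\pi_i$ on $J_i$. Hence it embeds $\Int I^n$ onto an open set of full measure in $N$. The set $\pi(\partial I^n)$ misses each open set $\pi(\Int J_i)$, because $\pi_{i'}(\partial I^n)$ does so for all $i' \geq i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-main}\,(2)]
Give $X$ the stratification of Lemma \ref{l-intrinsic}. By Lemma \ref{l-finite}, $M$ has finitely many components. The regular homeomorphisms which preserve each of them form an open subgroup $\mathcal R$ of $\HH^s(X;\omega\reg)$. It is locally contractible by Proposition \ref{p-reg}.

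For a component $N$ take $\pi$ and $B$ as in Lemma \ref{l-brown}. For $h \in \mathcal R$ define a measure on $I^n$ by
\[ \mu_h(E) = (h_*\omega)(\pi(E - \partial I^n)). \]
It has the same null sets as $\mu_{id}$, and its total mass is $\omega(N)$. Its integrals against continuous functions with compact support in $\Int I^n$ are continuous in $h$. Since the total mass is constant and $\partial I^n$ is null, $h \mapsto \mu_h$ is weakly continuous.

Apply (Fa) with $\nu = \mu_{id}$. Define $s_N(h)$ to be $\pi s(\mu_h) \pi^{-1}$ on $B$ and the identity on $X - B$. Since $\pi$ is a quotient map onto its compact image and $\pi(\partial I^n) \cap B = \emptyset$, this is a homeomorphism of $X$ which depends continuously on $h$. It carries $h_*\omega|_N$ to $\omega|_N$, and it is the identity if $h$ preserves $\omega$.

Therefore $h \mapsto \big(\prod_N s_N(h)\big)h$ retracts $\mathcal R$ onto the open subgroup $\mathcal R \cap \HH(X;\omega)$ of $\HH(X;\omega)$. A retract of a locally contractible space is locally contractible.
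\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c-ends}]
The end compactification $X$ of $M$ is flexible by Theorem \ref{t-flex}, and $\HH^s(X) \cong \HH(M)$. Apply Proposition \ref{p-reg} to a finite measure with the same null sets as $\omega$. It shows that the group of regular homeomorphisms of $M$ is locally contractible.

Since $M$ has finitely many ends, the regular homeomorphisms which preserve the set of ends of finite measure form an open subgroup. This subgroup retracts onto $\HH(M;\omega)$ by \cite{Be}. The open subgroup of $\HH(M;\omega)$ which fixes all ends retracts onto ${\rm Ker}\,c^\omega$ by \cite[Corollary 1.1]{Ya}. Hence both groups are locally contractible.
\end{proof}

\begin{thebibliography}{HTWW}

\bibitem[An]{An} R.\,D.~Anderson, The algebraic simplicity of certain groups of homeomorphisms, Amer. J. Math. 80 (1958), 955--963.

\bibitem[Be]{Be} R.~Berlanga, Groups of measure-preserving homeomorphisms as deformation retracts, J. London Math. Soc. (2) 68 (2003), 241--254.

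\bibitem[Br]{Br} M.~Brown, A mapping theorem for untriangulated manifolds, in: Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 92--94.

\bibitem[Ce]{Ce} A.\,V.~\v Cernavski\u\i, Local contractibility of the group of homeomorphisms of a manifold, Math. USSR-Sb. 8 (1969), 287--333.

\bibitem[Ch]{Ch} T.\,A.~Chapman, Approximation results in topological manifolds, Mem. Amer. Math. Soc. 34 (1981), no.~251.

\bibitem[EK]{EK} R.\,D.~Edwards and R.\,C.~Kirby, Deformations of spaces of imbeddings, Ann. of Math. (2) 93 (1971), 63--88.

\bibitem[Fa]{Fa} A.~Fathi, Structure of the group of homeomorphisms preserving a good measure on a compact manifold, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 45--93.

\bibitem[Hu1]{Hu1} B.~Hughes, Geometric topology of stratified spaces, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 73--81.

\bibitem[Hu2]{Hu2} B.~Hughes, The approximate tubular neighborhood theorem, Ann. of Math. (2) 156 (2002), 867--889.

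\bibitem[HTWW]{HTWW} B.~Hughes, L.\,R.~Taylor, S.~Weinberger and B.~Williams, Neighborhoods in stratified spaces with two strata, Topology 39 (2000), 873--919.

\bibitem[HW]{HW} B.~Hughes and S.~Weinberger, Surgery and stratified spaces, in: Surveys on surgery theory, Vol.~2, Ann. of Math. Stud. 149, 2001, 319--352; arXiv:math/9807156.

\bibitem[Ki]{Ki} H.\,C.~King, Topological invariance of intersection homology without sheaves, Topology Appl. 20 (1985), 149--160.

\bibitem[Ne]{Ne} M.\,H.\,A.~Newman, The engulfing theorem for topological manifolds, Ann. of Math. (2) 84 (1966), 555--571.

\bibitem[OU]{OU} J.\,C.~Oxtoby and S.\,M.~Ulam, Measure-preserving homeomorphisms and metrical transitivity, Ann. of Math. (2) 42 (1941), 874--920.

\bibitem[Qu]{Qu} F.~Quinn, Homotopically stratified sets, J. Amer. Math. Soc. 1 (1988), 441--499.

\bibitem[Ru]{Ru} T.\,B.~Rushing, Topological embeddings, Academic Press, 1973.

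\bibitem[Si]{Si} L.\,C.~Siebenmann, Deformation of homeomorphisms on stratified sets, Comment. Math. Helv. 47 (1972), 123--163.

\bibitem[Ya]{Ya} T.~Yagasaki, Measure-preserving homeomorphisms of noncompact manifolds and mass flow toward ends, Fund. Math. 197 (2007), 271--287.

\end{thebibliography}

\end{document}
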